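\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\p{\partial}
\def\G{\Gamma}
\def\s{\sigma}
\def\e{\varepsilon}
\def\l{\lambda}
\def\z{\zeta}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\P{\mathcal{P}}
\def\B{\mathcal{B}}
\def\K{\mathcal{K}}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\proof{\noindent{\it Proof.} }

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{A characterization of Prym varieties of double coverings with arbitrarily many branch points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the integrable $2D$ Schr\"odinger equation characterizes Prym varieties of double coverings with any positive number of branch points among simple abelian varieties polarized with type $(1,\dots,1,2,\dots,2)$. This follows from a necessary and sufficient condition for integrability which is valid for all abelian varieties of this type, simple or not. For principal polarizations that condition corrects a theorem of Krichever.
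\end{abstract}

\section{Introduction}

Since Shiota's proof of Novikov's conjecture \cite{shiota}, soliton equations have been a main tool in problems of Riemann--Schottky type (see the survey \cite{ks2}). For Prym varieties Krichever \cite{kr} used the equation
\begin{equation}\label{sh}
H\psi=(\p_x\p_t+u)\psi=0,
\end{equation}
whose finite-gap theory is due to Veselov and Novikov \cite{nv}. Theorem 1.2 of \cite{kr} states that the theta-function of an indecomposable principally polarized abelian variety solves (\ref{sh}) precisely when the variety is the Prymian of a nodal curve whose involution has two smooth fixed points. Unramified coverings were treated in \cite{gk} by means of a difference analog of (\ref{sh}).

These works are confined to principal polarizations. Further ramification points can appear only if they are glued in pairs, as in the construction of \cite{ikn}. The recent conjecture of Sheinman \cite{shein} on coverings with more branch points, which uses a different ansatz, also concerns principally polarized varieties. For the KP equation non-principal polarizations were studied in \cite{ks}. There the abelian variety swept out by the flow is embedded in a generalized Jacobian, but is not identified.

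In this paper we extend the characterization to all polarizations of type $(1,\dots,1,2,\dots,2)$, and we find the form that it takes when the abelian variety is not simple.

Let $X=\C^g/\Lambda$ be an abelian variety, polarized by a Hermitian form $h$ which is linear in the first argument. Put
\begin{equation}\label{T}
T_wf(z)=e^{-\pi h(z,w)-\frac{\pi}{2}h(w,w)}f(z+w),\qquad
T_wT_{w'}=e^{-\pi i\,{\rm Im}\,h(w,w')}\,T_{w+w'}.
\end{equation}
A {\it theta-function} is an entire function $\tau\not\equiv0$ such that $T_\l\tau=\nu(\l)\tau$ for $\l\in\Lambda$, where $\nu$ is a semicharacter. It is a section of the line bundle $L$ defined by $(h,\nu)$ (see \cite{bl}). The Riemann theta-function differs from such a function by the exponential of a quadratic form, which only shifts the constants $C,p,E$ below. The type of $h$ is $(1,\dots,1,2,\dots,2)$ exactly when the group
$\K=\{w:{\rm Im}\,h(w,\Lambda)\subset\mathbb Z\}/\Lambda$ is annihilated by $2$.

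Let $U,V\in\C^g$ be non-zero vectors. We call $\tau$ {\it primitive} if its divisor $\Theta\subset X$ is reduced, is preserved by no non-zero translation, and has no component invariant under $\p_U$ or under $\p_V$. The theta-function of an indecomposable principally polarized variety is primitive for all $U,V$.

Let $\G$ be a smooth connected projective curve with an involution $\s$ whose fixed points are $P_+,P_-,Q_1,\dots,Q_{2n}$, $n\ge0$. Divide the points $Q_i$ into subsets $I_1,\dots,I_m$ of even cardinalities $2n_j$, and glue the points of each subset into one point with linearly independent branches. We say that the resulting curve $\G'$ is of type $\{\G,\s,P_\pm,I_j\}$. By a theorem of Friedman \cite[Appendix]{kr}, points with independent branches are the only singularities that a curve with compact Prym variety can have. The variety $\P(\G')=(1-\s){\rm Pic}^0(\G')$ is isogenous to the usual Prym variety of $\G\to\G/\s$. It is polarized by one half of the pull-back of the canonical form $h_J$ of the Jacobian $J(\G)$. The curves of \cite{kr} are those with all $n_j=1$.

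\begin{theo}\label{th1}
Let $(X,h)$ be a simple polarized abelian variety of type $(1,\dots,1,2,\dots,2)$, with $d\ge0$ entries equal to $2$. It is the Prym variety of a curve of type $\{\G,\s,P_\pm,I_j\}$ if and only if there are vectors $U\ne0$, $V\ne0$, a constant $C$ and a primitive theta-function $\tau$ for which one of the following equivalent conditions holds.

$(A)$ For some $A\in\C^g$, $p,E\in\C$ and all $z$, equation (\ref{sh}) is satisfied with
\begin{equation}\label{anz}
u=2\p_x\p_t\ln\tau(Ux+Vt+z)+C,\qquad
\psi=\frac{\tau(A+Ux+Vt+z)}{\tau(Ux+Vt+z)}\,e^{px+Et}.
\end{equation}

$(B)$ For some $A,p,E$,
\begin{equation}\label{hir}
\big[(D_U+p)(D_V+E)+C\big]K(A/2)=0,
\end{equation}
where $K(w)\in H^0(X,L^2)$ is the function $z\mapsto\tau(z+w)\tau(z-w)$, and $D_U,D_V$ are derivatives in $w$.

$(C)$ On the divisor $\Theta$,
\begin{equation}\label{C}
\det\begin{pmatrix}\tau&\tau_V&\tau_{VV}\\ \tau_U&\tau_{UV}&\tau_{UVV}\\ \tau_{UU}&\tau_{UUV}&\tau_{UUVV}\end{pmatrix}
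+C\left(\tau_U^2\tau_{VV}-2\tau_U\tau_V\tau_{UV}+\tau_V^2\tau_{UU}\right)=0 .
\end{equation}

\noindent The multiplicities of the singular points then satisfy $\sum_j(n_j-1)=d$.
\end{theo}
Without the term containing $C$, equation (\ref{C}) is condition $(C)$ of \cite{kr}.

For the general statement we need two more notions. {\it Prym data} in $X$ consist of a curve $(\G,\s)$ as above, odd local coordinates $\z_\pm$ at $P_\pm$, and a non-zero homomorphism $a:J(\G)\to X$ such that
\begin{equation}\label{prym}
h(av,av')=h_J(v-\s v,v').
\end{equation}
Let $Y$ be the image of $a$, and let $\wh Y\subset\C^g$ be its tangent space. On the universal cover $\wh\G$ we have the Abel map $\alpha$, based at a point over $P_+$ which we also call $P_+$, and the map $A=a\circ\alpha$. Put
\begin{equation}\label{UV}
U=-\frac12\frac{dA}{d\z_+}(P_+),\qquad V=-\frac12\frac{dA}{d\z_-}(P_-),\qquad C=-(pE)(P_+).
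\end{equation}
Here $p$ and $E$ are the abelian integrals whose only singularities are $\z_+^{-1}$ and $\z_-^{-1}$, respectively, and for which $p+\pi h(U,A)$ and $E+\pi h(V,A)$ are single-valued odd functions on $\G$. We write $A_i$ for the value of $A$ at some point over $Q_i$.

We regard $u=2\p_U\p_V\ln\tau+C$ as a function on $X$. The {\it Laplace invariants} of $H$ are the abelian functions
\[
\ell_0=-u,\qquad \ell_{j+1}=\ell_j-\p_U\p_V\ln(\ell_0\cdots\ell_j).
\]
They are defined until one of them vanishes identically. If that happens, (\ref{sh}) is solved by the classical cascade method \cite{dar}.

Let $Y_U$ and $Y_V$ be the Zariski closures in $X$ of the subgroups $\C U$ and $\C V$.

\begin{theo}\label{th2}
Let $(X,h)$ be any polarized abelian variety of type $(1,\dots,1,2,\dots,2)$, and let $\tau$ be primitive. Then (\ref{C}) holds if and only if at least one of the following is true.

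$(P)$ The triple $U,V,C$ comes from Prym data for which $A(P_-)\in\Lambda$ and
\begin{equation}\label{pure}
\sum_{i=1}^{2n}(T_{A_i}\tau)(z)\,(T_{-A_i}\tau)(z')=0\qquad\text{whenever } z-z'\in\wh Y .
\end{equation}

$(L)$ One of the Laplace invariants vanishes identically.

\noindent In case $(P)$, conditions $(A)$ and $(B)$ hold with $A(P),p(P),E(P)$ for every $P$ not over $P_\pm$. Case $(L)$ is possible only if $C=0$ and $Y_U$ is $h$-orthogonal to $Y_V$.
\end{theo}

\begin{cor}\label{cor}
In the setting of Theorem \ref{th2}, suppose that (\ref{C}) holds and that $Y_U+Y_V=X$. If $C\neq 0$, or if $Y_U$ is not orthogonal to $Y_V$, then $(X,h)$ is the Prym variety of a curve of type $\{\G,\s,P_\pm,I_j\}$. In particular this is so when (\ref{C}) holds and $Y_U=X$.
\end{cor}

The operators $T_{A_i}$ anticommute, and (\ref{pure}) is Cartan's equation for a pure spinor. It is a theta-functional form of the orthogonality conditions at singular points that appear in \cite{shiota2} and \cite{kr}. For spinors on hyperelliptic Jacobians, which is the case $\G/\s=\mathbb P^1$, see \cite{lt}.

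The Appendix shows that the hypotheses cannot simply be dropped. Both case $(L)$ and case $(P)$ with $Y\ne X$ occur for indecomposable principal polarizations. Because of this, Theorem 1.2 of \cite{kr} fails as stated in every dimension $g\ge7$. Corollary \ref{cor} gives a hypothesis under which its conclusion is true, and our proofs do not rely on that theorem. Theorem \ref{th2} itself fails for polarizations of type $(3)$. We do not attempt to list the non-simple varieties on which $(L)$ holds, or on which (\ref{pure}) holds with $Y\neq X$.

In Section 2 we construct solutions from Prym data. In Section 3 we show that if (\ref{C}) holds and $(L)$ does not, then there is a global quasi-periodic wave solution. The local analysis and the idea of normalizing by periodicity come from \cite{kr,shiota}, and an invariant blow-up was used earlier in \cite{ks}. The type of the polarization enters only in Section 4, through an operator on $H^0(X,L^2)$ that interchanges the factors in every product of two theta-functions. This operator forces the wave solution to have the form (\ref{anz}). As in Welters' criterion \cite{wel}, the formal family of solutions is then algebraic. A second use of the same operator gives (\ref{prym}) and (\ref{pure}).

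\section{Integrable 2D Schr\"odinger operators}

For $f,f'\in H^0(X,L)$ let $K_{f,f'}(w)\in H^0(X,L^2)$ be the function $z\mapsto f(z+w)f'(z-w)$, so that $K=K_{\tau,\tau}$. If $\psi$ is given by (\ref{anz}) with $f$ in place of $\tau$ in the numerator, then at $x=t=0$
\begin{equation}\label{hir2}
\tau^2\,\p_x\psi=(D_U+p)K_{f,\tau}(A/2),\qquad
\tau^2H\psi=\big[(D_U+p)(D_V+E)+C\big]K_{f,\tau}(A/2),
\end{equation}
the right hand sides being evaluated at $z+A/2$. Thus $(A)$ and $(B)$ are equivalent.

Fix Prym data, and lift $\s$ to $\wh\G$ so that it fixes the base point. By (\ref{prym}) the map $a$ kills the even vectors, so $A(\s P)=-A(P)$. A deck transformation $\gamma$ adds to $A$ a vector $\l_\gamma\in\Lambda$. Let $\Delta$ and $\Delta_\s$ be the diagonal and the graph of $\s$ in $\G\times\G$.

\begin{lem}\label{kappa}
There is a unique meromorphic function $\kappa$ on $\wh\G\times\wh\G$ whose divisor is the preimage of $\Delta-\Delta_\s$ and which satisfies
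\begin{equation}\label{k1}
\kappa(\gamma P,P')=e^{-\pi h(A(P'),\l_\gamma)}\kappa(P,P'),\quad
\kappa(P',P)=-\kappa(P,P'),\quad \kappa(P_+,P')=1 .
\end{equation}
Moreover $\kappa(P,\s P')=\kappa(P,P')^{-1}$. If $Q$ lies over a fixed point other than $P_+$, then
\begin{equation}\label{k2}
\kappa(P,Q)=e^{-\pi h(A(P),A(Q))},\qquad {\rm Im}\,h(\l_\gamma,A(Q))\in\mathbb Z .
\end{equation}
\end{lem}
\proof Let $\vartheta$ be a theta-function of $(J(\G),h_J)$, and let $c$ be a general zero of $\vartheta$. By Riemann's theorem the divisor of $\varphi(P,P')=\vartheta(\alpha(P)-\alpha(P')+c)$ consists of $\Delta$ and of horizontal and vertical fibers. Put
\[
\kappa(P,P')=\frac{\varphi(P,P')\,\varphi(P_+,\s P')}{\varphi(P,\s P')\,\varphi(P_+,P')}.
\]
The fibers cancel. By (\ref{prym}), $\kappa$ has the multipliers (\ref{k1}) in each of the two variables. Hence $\kappa(P',P)/\kappa(P,P')$ is constant, and it equals $-1$ because $\kappa$ has a simple zero on $\Delta$. The ratio of two functions with the stated properties is holomorphic on $\G\times\G$, which gives uniqueness.

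The function $\kappa(P,Q)e^{\pi h(A(P),A(Q))}$ is holomorphic in $P$. Its multipliers $e^{2\pi i\,{\rm Im}\,h(\l_\gamma,A(Q))}$ are unitary, so it is constant by the maximum principle. Its value at $P_+$ is $1$. The lemma is proved.

By (\ref{T}) and (\ref{k2}), the sum in (\ref{pure}) does not depend on the points chosen over the $Q_i$. The integrals $p$ and $E$ exist, since up to additive constants they are the values of $-\frac12\,\p\ln\kappa(P,P')/\p\z_\pm(P')$ at $P'=P_\pm$. As $\G$ is not rational, they are not single-valued. Hence $U\neq 0$ and $V\ne0$. Oddness gives
\begin{equation}\label{pQ}
p(Q_i)=-\pi h(U,A_i),\qquad E(Q_i)=-\pi h(V,A_i).
\end{equation}

Consider the differential $d\Omega(P)=2\,d_P\kappa(P,P')|_{P'=P}$. It is holomorphic away from the fixed points, and $\gamma$ multiplies it by $e^{-2\pi h(A,\l_\gamma)-\pi h(\l_\gamma,\l_\gamma)}$. In an odd coordinate at a fixed point $\kappa=c(\z,\z')(\z-\z')/(\z+\z')$, where $c$ is a unit, so $d\Omega=c(\z,\z)\,d\z/\z$. Therefore
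\begin{equation}\label{res}
{\rm res}_{P_+}d\Omega=-1,\qquad {\rm res}_{Q}\,d\Omega=e^{-\pi h(A(Q),A(Q))}
\end{equation}
for $Q$ as in the lemma. The next proof is a version of the residue arguments of \cite{nv,djkm}. It does not assume that $\tau$ is primitive.

\begin{theo}\label{direct}
If $(P)$ holds, then the function $\psi(x,t,P)$ given by (\ref{anz}) with $A(P),p(P),E(P)$ satisfies (\ref{sh}).
\end{theo}
\proof The differential $\psi(x,t,P)\psi(x',t',\s P)\,d\Omega$ is single-valued on $\G$ and holomorphic away from the fixed points. Put $z_1=z+Ux+Vt$ and $z_2=z+Ux'+Vt'$. By (\ref{pQ}) and (\ref{res}), its residue at $Q_i$ is
\[
\frac{(T_{A_i}\tau)(z_1)\,(T_{-A_i}\tau)(z_2)}{\tau(z_1)\tau(z_2)} .
\]
By (\ref{pure}) these residues add up to zero. Apply $H$ in $(x,t)$ and $\p_{x'}^j$, and then put $(x',t')=(x,t)$. We get
\begin{equation}\label{bil}
({\rm res}_{P_+}+{\rm res}_{P_-})\ H\psi(P)\cdot\p_x^j\psi(\s P)\,d\Omega=0,\qquad j\ge0 .
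\end{equation}
Near $P_+$ we have $\psi=e^{px+Et}(1-2\z_+\p_x\ln\tau+\cdots)$, so $H\psi=O(\z_+)\psi$ by the choice of $C$. Since $A(P_-)\in\Lambda$, the same computation near $P_-$ gives $H\psi=(c+O(\z_-))\psi$ with a constant $c$. Equation (\ref{bil}) with $j=0$ shows that $c=0$. Then the residue at $P_-$ vanishes for all $j$.

If $H\psi=(f\z_+^j+\cdots)\psi$ with $f\not\equiv0$, the residue at $P_+$ in (\ref{bil}) equals $\pm f$, which is impossible. Hence $H\psi=0$, and the theorem is proved.

\medskip
\noindent{\bf Laplace transformations.} Put $a_0=0$ and $a_{j+1}=\p_U\ln(\ell_0\cdots\ell_j)$. If $\ell_j\not\equiv0$, then the formulae
\begin{equation}\label{lap}
\psi_{j+1}=\ell_j^{-1}\p_t\psi_j,\qquad \psi_j=(\p_x+a_{j+1})\psi_{j+1}
\end{equation}
are mutually inverse maps between the solutions of $(\p_x+a_j)\p_t\psi_j=\ell_j\psi_j$ and those of the same equation with index $j+1$. For $j=0$ this equation is (\ref{sh}). If $\ell_m\equiv0$, we may take $\psi_m=k^{-m}e^{kx}$. We then obtain a solution
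\begin{equation}\label{lap2}
\psi=e^{kx}\big(1+\xi_1k^{-1}+\dots+\xi_mk^{-m}\big),\qquad \p_V\xi_1=-u,
\end{equation}
of (\ref{sh}), in which the $\xi_s$ are meromorphic functions on $X$.

\section{Quasi-periodic wave solutions}

In this section $\tau$ is primitive and the type of $h$ is arbitrary. A {\it wave solution} is a formal solution of (\ref{sh}) of the form
\[
\psi=e^{kx}\sum_{s\ge0}\xi_sk^{-s}=\exp\Big(kx+\sum_{s\ge1}\chi_sk^{-s}\Big),\qquad \xi_0=1,
\]
with coefficients evaluated at $z+Ux+Vt$. The equations on the coefficients are $\p_V\xi_{s+1}=-H\xi_s$, or equivalently
\begin{equation}\label{rec}
\p_V\chi_1=-u,\qquad
\p_V\chi_{s+1}=-\p_U\p_V\chi_s-\sum_{i+j=s}\p_U\chi_i\,\p_V\chi_j .
\end{equation}
We call a point of $\Theta$ {\it regular} if $\tau_U\tau_V\ne0$ there. Since $\tau$ is primitive, regular points are dense in $\Theta$. The first lemma is essentially Lemmas 3.1 and 3.2 of \cite{kr}.

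\begin{lem}\label{local}
Near a regular point the following holds.

(i) A non-zero meromorphic solution of (\ref{sh}) has order $-1$ or $2$ along $\Theta$. If there is a solution with a pole, then (\ref{C}) holds.

(ii) Suppose that (\ref{C}) holds, and that meromorphic functions $\xi_0=1,\xi_1,\dots,\xi_s$ satisfy $\p_t\xi_{j+1}=-H\xi_j$. Then they have at most simple poles along $\Theta$, and $H\xi_s$ has zero residue in $t$.
\end{lem}
\proof Write the divisor in the $(x,t)$-plane as $y=0$, where $y=t-\eta(x)$ and $\eta'\ne0$. Then
\[
u=2\eta'\big(y^{-2}+\rho(x)\big)+w(x)y+O(y^2).
\]
We claim that (\ref{C}) is equivalent to $\rho'=w$. Neither equation is affected when $\tau$ is multiplied by a unit of the form $f_1(x)f_2(t)$. So at a given point we may assume, up to terms that do not contribute, that
\[
\tau=(t-\eta_1x-\eta_2x^2)(1+b_0xt+b_1xt^2+b_2x^2t).
\]
At the origin both the left hand side of (\ref{C}) and $2\eta'^2(\rho'-w)$ are then equal to $4\eta_1b_2-4\eta_1^2b_1-2\eta_2(2b_0+C)$. This proves the claim.

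The order $j$ of a solution satisfies $j(j-1)=2$. For $\xi=c_{-1}y^{-1}+c_0+c_1y+\cdots$ we have
\[
H\xi=\frac{2\eta'c_0-c_{-1}'}{y^2}+\frac{2\eta'(c_1+\rho c_{-1})}{y}+\big(c_1'+2\eta'\rho c_0+wc_{-1}\big)+O(y).
\]
The residue vanishes exactly when $c_1=-\rho c_{-1}$, and in that case
\[
H\xi=(2\eta'c_0-c_{-1}')(y^{-2}+\rho)+(w-\rho')c_{-1}+O(y).
\]
This proves (i). If $w=\rho'$, a primitive in $t$ of the last expression has at most a simple pole and again satisfies $c_1=-\rho c_{-1}$. Now (ii) follows by induction, and the lemma is proved.

Since $\Theta$ is reduced, the function $\psi$ in (\ref{anz}) has order $0$ or $-1$ along each component of $\Theta$. By (i) the order is $-1$, so $(A)$ implies $(C)$. For generic $k$ the function (\ref{lap2}) has a pole along each component, so $(L)$ implies $(C)$ as well. Together with Theorem \ref{direct}, this proves the ``if'' part of Theorem \ref{th2}.

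\begin{lem}\label{prim}
Let $\p$ be a nowhere vanishing holomorphic vector field on a complex manifold. Let $f$ be a meromorphic function with poles on a divisor $\mathcal D$, whose residues on generic trajectories vanish. Near any point whose trajectory is not contained in $\mathcal D$, we have $f=\p\chi$ with $\chi$ meromorphic and holomorphic off $\mathcal D$.
\end{lem}
\proof Choose coordinates $(t,s)$ with $\p=\p_t$, and a disc in $t$ whose boundary misses $\mathcal D$ for all small $s$. Integrate $f\,dt$ from a boundary point. The periods vanish for generic $s$, hence for all $s$, so the integral is holomorphic off $\mathcal D$. It has poles of bounded order at generic points of $\mathcal D$. By Hartogs' theorem it is meromorphic, and the lemma is proved.

Put $Y_{UV}=Y_U+Y_V$. The function $\tau$ is a section of the direct image of $L$ on $X/Y_{UV}$, which is a vector bundle. The zeros of this section correspond to the fibers contained in $\Theta$, and they have codimension at least $2$. Take a smooth modification of $X/Y_{UV}$, centered on this zero set, on which the ideal of the section becomes invertible. Let $\wt X\to X$ be the induced modification.

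The group $Y_{UV}$ acts freely on $\wt X$. Dividing $\tau$ by a local generator of the ideal does not change $u$. It gives a divisor $\wt\Theta$ that contains no $Y_{UV}$-orbit, and which is therefore the strict transform of $\Theta$.

Write $F=Y_V=\wh F/\Lambda_F$. Let $S\subset\wt X/F$ be the set of $F$-orbits not contained in $\wt\Theta$. Its complement has codimension at least $2$, so holomorphic functions on $S$ are constant. Over $S$ no trajectory of $\p_V$ lies in $\wt\Theta$.

A {\it tube} is the preimage $\mathcal U\times F$ of a small polydisc $\mathcal U\subset S$. The field induced by $\p_U$ on $S$ vanishes either identically or nowhere. In the second case we take it to be a coordinate field of $\mathcal U$.

Fix a linear form $l$ on $\wh F$ with $l(V)=1$. Let $N\subset{\rm Hom}(\Lambda_F,\C)$ be spanned by $l$ and the antilinear forms. The {\it periods} of a function $\chi$ are the differences $\chi(z+\l)-\chi(z)$, $\l\in\Lambda_F$.

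\begin{lem}\label{tube}
(i) A meromorphic function on $\wh F$ which is annihilated by $\p_V$ and has constant periods lying in $N$ is constant.

(ii) Let $f$ be a meromorphic function on a tube, with poles on $\wt\Theta$ and without residues along $\p_V$. Then $f=\p_V\chi$, where $\chi$ is a meromorphic function on $\mathcal U\times\wh F$ with poles on $\wt\Theta$ and periods in $N\otimes\O(\mathcal U)$.
\end{lem}
\proof (i) There is no $\p_V$-invariant divisor on $F$, so the function is holomorphic. Its derivatives are periodic, so it is affine. Its linear part belongs to $N$ and vanishes on $V$, and hence is zero.

(ii) The local primitives given by Lemma \ref{prim} have the same polar part. The group $H^1(\mathcal U\times F,\O)=\O(\mathcal U)\otimes H^1(F,\O)$ is represented by antilinear periods. So some function $\chi^0$ with such periods has this polar part. Then $c=\p_V\chi^0-f$ is holomorphic on the tube, hence lies in $\O(\mathcal U)$, and we take $\chi=\chi^0-c\,l$. The lemma is proved.

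In case $(L)$, apply (i) on a generic translate of $\wh F$ to the function $2\p_U\ln\tau+Cl+\xi_1$, with $\xi_1$ from (\ref{lap2}). Its periods $2\pi h(U,\l)+Cl(\l)$ must vanish. Hence $C=0$ and $U$ is orthogonal to $Y_V$. This gives the last assertion of Theorem \ref{th2}.

From now on we assume (\ref{C}). The following is a form of Goursat's criterion (see \cite{dar}).

\begin{lem}\label{gour}
Suppose that on some tube there is a wave solution whose coefficients are $\Lambda_F$-periodic and have poles only on $\wt\Theta$. Then $(L)$ holds.
\end{lem}
\proof Otherwise (\ref{lap}) defines $\psi_j$ for all $j$, and $\psi_j=e^{kx}k^{-j}(1+O(k^{-1}))$. Each $\psi_j$ is a combination of $\psi,\dots,\p_t^j\psi$ with coefficients independent of $k$. Hence none of the Wronskians $\det(\p_V^i\xi_s)_{0\le i,s\le j}$ vanishes identically. But by Lemma \ref{local} the restrictions of the $\xi_s$ to an orbit lie in a space of dimension $h^0(F,L|_F)$. This contradiction proves the lemma.

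\begin{lem}\label{norm}
On the tubes over some covering of $S$ there are wave solutions such that $\chi_s$ has poles only on $\wt\Theta$ and has constant periods $\beta_s\in N$, the same for all tubes. If some $\beta_s$ is non-zero, then the functions $\p_U\chi_s$ and $\p_V\chi_s$ agree on overlaps.
\end{lem}
\proof Suppose that $\chi_1,\dots,\chi_{n-1}$ have been found on all tubes, with common constant periods. The right hand side of the equation (\ref{rec}) for $\chi_n$ is periodic, and by Lemma \ref{local} it has no residues. Lemma \ref{tube} gives $\chi_n$ with periods $\beta_n\in N\otimes\O(\mathcal U)$. We have to make $\beta_n$ constant and independent of the tube.

We compute with pseudo-differential operators in $\p=\p_U$, modulo operators of order $-n-1$. The operator $\Phi=\sum_{s\le n}\xi_s\p^{-s}$ satisfies
\[
\Phi_V+\p^{-1}u\,\Phi=0,\qquad \Phi(z+\l)=\Phi(z)e^{B_\l},\qquad B_\l=\sum_{s\le n}\beta_s(\l)\p^{-s},
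\]
where $\Phi_V$ is obtained by differentiating the coefficients. Let $\Phi'$ be another such operator, with the same $\beta_1,\dots,\beta_{n-1}$. Then $R=\Phi^{-1}\Phi'=\sum r_j\p^{-j}$, where $r_0=1$, satisfies
\[
R_V=0,\qquad R(z+\l)=e^{-B_\l}R(z)e^{B'_\l}.
\]
Assume that $r_i\in\O(\mathcal U)$ for $i<j$ and that $RB'_\l-B_\l R=b(\l)\p^{-j}+\cdots$. The coefficient $b$ involves only these $r_i$, so $b\in N\otimes\O(\mathcal U)$. By the last displayed formula, $b$ gives the periods of $r_j$. Lemma \ref{tube}(i) now shows that $b=0$ and $r_j\in\O(\mathcal U)$. By induction on $j$ all the $r_j$ lie in $\O(\mathcal U)$, and
\begin{equation}\label{comm}
[B_\l,R]=\big(\beta_n'(\l)-\beta_n(\l)\big)\p^{-n}.
\end{equation}

If $\beta_1=\dots=\beta_{n-1}=0$, or if $\p_U$ vanishes on $S$, the commutator is zero. Then $\beta_n$ does not depend on any choices. It is thus holomorphic on $S$, and so constant.

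Otherwise let $\beta_m$, $m<n$, be the first non-zero period. If $r_j$ is the first coefficient with $\p_Ur_j\ne0$, the leading term of the commutator is $-m\beta_m(\l)(\p_Ur_j)\p^{-m-j-1}$. So (\ref{comm}) means that
\begin{equation}\label{comm2}
\p_Ur_j=0\quad(j<n-m-1),\qquad \beta_n'-\beta_n=-m\beta_m\,\p_Ur_{n-m-1}.
\end{equation}
For $n=m+1$ we conclude as before. For $n>m+1$ the class of $\beta_n$ in $N/\C\beta_m$ is holomorphic on $S$, hence constant. Thus $\beta_n=\beta+f\beta_m$, where $\beta\in N$ is the same for all tubes and $f\in\O(\mathcal U)$. Solve $m\,\p_Ur=f$ on $\mathcal U$ and replace $\Phi$ by $\Phi(1+r\p^{m+1-n})$. This replaces $\beta_n$ by $\beta$ and keeps the earlier periods.

The correction changes $\chi_s$ only for $s\ge n-m-1$, so each $\chi_s$ stabilizes as $n$ grows. If some $\beta_s\ne0$, then by (\ref{comm2}) the resulting solutions differ on overlaps by factors annihilated by both $\p_U$ and $\p_V$. The lemma is proved.

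\begin{lem}\label{glob}
Suppose that $(L)$ does not hold. Then there are formal series
\[
A\in\e\,\C^g[[\e]],\qquad E\in\e\,\C[[\e]],\qquad \tau'\in\tau+\e H^0(X,L)[[\e]]
\]
such that, with $p=\e^{-1}$,
\begin{equation}\label{formal}
\big[(D_U+p)(D_V+E)+C\big]K_{\tau',\tau}(A/2)=0 .
\end{equation}
\end{lem}
\proof By Lemmas \ref{gour} and \ref{norm} and Hartogs' theorem, $\p_U\chi_s$ and $\p_V\chi_s$ are meromorphic functions on $\wt X$ with poles on $\wt\Theta$. There are only countably many abelian subvarieties, so some linear combination $U'$ of $U$ and $V$ spans a Zariski dense subgroup of $Y_{UV}$. No trajectory of $\p_{U'}$ lies in $\wt\Theta$. By Lemma \ref{prim}, $\p_{U'}\chi_s$ has a primitive near every point of $\wt X$. Hence the polar part of $\chi_s$ extends to all of $\wt X$.

Since $H^1(\wt X,\O)=H^1(X,\O)$, this is the polar part of a function $\wh\chi_s$ on the $\Lambda$-covering of $\wt X$ with constant periods. The functions $\p_U(\wh\chi_s-\chi_s)$ and $\p_V(\wh\chi_s-\chi_s)$ are holomorphic on $\wt X$, so they are constant. We make them zero by adding a linear form to $\wh\chi_s$. Then the $\wh\chi_s$ are meromorphic functions on $\C^g$ that satisfy (\ref{rec}).

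The coefficients of $\xi=\exp\sum\wh\chi_sk^{-s}$ have at most simple poles, on $\Theta$. Splitting the periods into linear and antilinear parts, we write
\[
\xi(z+\l)=e^{\mu(\l)+\pi h(A,\l)}\xi(z),\qquad\l\in\Lambda,
\]
where the linear form $\mu$ and the vector $A$ are series in $k^{-1}$ without constant term. Hence $\xi=e^{\mu(z)}\tau'(z+A)/\tau(z)$, where the coefficients of $\tau'$ are in $H^0(X,L)$. Put $p=k+\mu(U)$ and $E=\mu(V)$, take $\e=1/p$ as the new parameter, and use (\ref{hir2}). The lemma is proved.

\section{The spectral curve}

Now let $h$ be of type $(1,\dots,1,2,\dots,2)$. This assumption is used only through the next lemma.

\begin{lem}\label{flip}
There is a linear operator $\iota$ on $H^0(X,L^2)$ such that $\iota K_{f,f'}(w)=K_{f',f}(w)$ for all $f,f'\in H^0(X,L)$ and all $w\in\C^g$.
\end{lem}
\proof Let $r=h^0(X,L)$, and let $v$ run over representatives of the $r^2$ elements of $\K$. The operators $T_v$ act on $H^0(X,L)$. Since $2v\in\Lambda$, a multiple $\wh T_v$ of $T_v$ satisfies $\wh T_v^2=1$. For $v\notin\Lambda$ the operator $T_v$ anticommutes with some $T_{v'}$, so its trace is zero. Therefore ${\rm tr}\,\wh T_v\wh T_{v'}=r\delta_{vv'}$, and the $\wh T_v$ form an orthogonal basis of ${\rm End}\,H^0(X,L)$. It follows that $r^{-1}\sum_v\wh T_v\otimes\wh T_v$ is the permutation of the factors of $H^0(X,L)^{\otimes2}$.

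We have $\wh T_vf(z)=e^{m_v(z)}f(z+v)$ with $m_v$ affine, and so $m_v(z+w)+m_v(z-w)=2m_v(z)$. Hence the operator
\[
(\iota s)(z)=r^{-1}\sum_ve^{2m_v(z)}s(z+v)
\]
has the required property. The lemma is proved.

Until the end of the proof of Theorem \ref{th2} we assume that $\tau$ is primitive, that (\ref{C}) holds, and that $(L)$ does not.

\begin{cor}\label{shift}
Equation (\ref{formal}) holds with $\tau'=\tau$.
\end{cor}
\proof If $\tau'$ is not proportional to $\tau$, write $\tau'=c(\e)\tau+\e^j\delta+\cdots$ with $\delta\notin\C\tau$. Apply $1-\iota$ to (\ref{formal}). The lowest term in $\e$ is $2D_VK_{\delta,\tau}(0)=0$, that is, $\p_V(\delta/\tau)=0$. No component of $\Theta$ is $\p_V$-invariant, so $\delta/\tau$ has no poles and is constant. This contradiction proves the corollary.

We will use several times the implication
\begin{equation}\label{first}
(D_V+E)K(A/2)=0\ \Longrightarrow\ A\in\Lambda,\quad E=-\pi h(V,A),
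\end{equation}
and its analog for $U$. Indeed, the equation says that $\tau(z+A)/\tau(z)$ is an eigenfunction of $\p_V$. Its divisor is then $\p_V$-invariant, hence zero, and so $A$ preserves $\Theta$.

Let $\Lambda$ act on $\C^g\times\mathbb P^1\times\mathbb P^1$ by
\[
(A,p,E)\longmapsto\big(A+\l,\ p-\pi h(U,\l),\ E-\pi h(V,\l)\big).
\]
Equation (\ref{hir}), which has bidegree $(1,1)$ in $(p,E)$, is invariant under this action. It defines a closed analytic subset $\B$ of the compact quotient. Since $K$ is even, $\B$ is preserved by the involution $\s(A,p,E)=(-A,-p,-E)$.

\begin{lem}\label{curve}
Near $P_+=(0,\infty,0)$ the set $\B$ is a smooth curve with coordinate $\z_+=1/p$. Let $\G$ be the normalization of the component of $\B$ through $P_+$. Then $\G$ also passes through $P_-=(0,0,\infty)$, where $\B$ is a smooth curve with coordinate $\z_-=1/E$. The functions $p$ and $E$ have no other poles on $\G$, and the formulae (\ref{UV}) hold.
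\end{lem}
\proof Divide (\ref{hir}) by $p=\e^{-1}$. The linear part of the result at $A=0$, $\e=E=0$ is
\[
\tau^2\big(\p_V\p_{A+2\e U}\ln\tau+E+C\e\big).
\]
If it vanishes, then $\p_{A+2\e U}\tau=0$ on $\Theta$. Hence $A=-2\e U$, and then $E=-C\e$. By the implicit function theorem $\B$ is locally contained in a smooth curve with coordinate $\e$. By Corollary \ref{shift} it coincides with this curve. In the same way, near $P_-$ the set $\B$ is contained in a smooth curve with coordinate $1/E$, on which $A=-2V/E+\cdots$.

Since $K(A/2)\ne0$, the coordinates $p$ and $E$ are never both infinite on $\B$. By (\ref{first}), one of them is infinite only at $P_\pm$.

It remains to show that $E$ has a pole on $\G$. If it has none, then $E+\pi h(V,A)$ is a single-valued harmonic function, hence a constant. The first term is holomorphic and the second is antiholomorphic, so both vanish. Then the abelian subvariety generated by $A(\G)$ is orthogonal to $Y_V$. It follows that (\ref{anz}), expanded at $P_+$, is a wave solution with $\Lambda_F$-periodic coefficients. By Lemma \ref{gour} this is impossible, and the lemma is proved.

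The involution $\s$ acts on $\G$, fixes $P_\pm$ and changes the signs of $\z_\pm$. We denote its other fixed points by $Q_1,\dots,Q_{2n}$. We regard $A,p,E$ as functions on $\wh\G$, with $A(P_+)=0$. By construction $p+\pi h(U,A)$ and $E+\pi h(V,A)$ are single-valued and odd. The map $A$ induces a homomorphism $a:J(\G)\to X$, whose image $Y$ is tangent to $U$ and $V$. Also $A(P_-)\in\Lambda$. To prove $(P)$ we have to establish (\ref{prym}) and (\ref{pure}).

For $P,P'\in\wh\G$ let $\psi$ and $\psi'$ be the corresponding solutions (\ref{anz}). Let $\Psi$ be the function (\ref{anz}) with parameters $A+A'$, $p+p'$, $E+E'$. The next lemma integrates Moutard's closed form associated with $\psi$ and $\psi'$.

\begin{lem}\label{mout}
There is a meromorphic function $\kappa(P,P')$ on $\wh\G\times\wh\G$, independent of $x,t,z$, such that
\begin{equation}\label{m1}
\psi_x\psi'-\psi\psi'_x=\kappa\,\Psi_x,\qquad \psi_t\psi'-\psi\psi'_t=-\kappa\,\Psi_t .
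\end{equation}
\end{lem}
\proof Put
\[
M_U(P,P')=(D_U+p-p')K\Big(\frac{A-A'}2\Big),\qquad M_V(P,P')=(D_V+E-E')K\Big(\frac{A-A'}2\Big).
\]
The left hand sides of (\ref{m1}) are these functions, evaluated at $z+(A+A')/2$ and multiplied by $\tau^{-2}e^{(p+p')x+(E+E')t}$. So (\ref{m1}) is equivalent to
\begin{equation}\label{m2}
M_U(P,P')=\kappa M_U(P,\s P'),\qquad M_V(P,P')=-\kappa M_V(P,\s P').
\end{equation}
This says that two meromorphic vectors in a finite-dimensional space are proportional. By analytic continuation it is enough to prove it for the expansions in $\e=1/p$ at $P=P_+$, and for $P'$ outside a countable set. Thus we may assume that $p',E'$ are finite and that $A'$ generates a Zariski dense subgroup of $Y$.

The operator $p+p'+\p_U$ is invertible on Laurent series in $\e$. So there is a unique series
\[
\omega=e^{(p+p')x+(E+E')t}\sum_{s\ge0}\omega_s\e^s,\qquad \omega_0=\frac{\tau(z+A')}{\tau(z)},
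\]
with $\omega_x=\psi_x\psi'-\psi\psi'_x$. It has the same multipliers under $\Lambda$ as $\psi\psi'$, and its poles lie on $\Theta$. By (\ref{sh}), the series $\omega_t$ and $\psi\psi'_t-\psi_t\psi'$ have the same $x$-derivative, so they are equal. The latter has at most double poles. By induction on $s$, the $\omega_s$ have at most simple poles. Hence $\omega$ is obtained from $\Psi$ by replacing $\tau$ in the numerator with some $\tau''\in\tau+\e H^0(X,L)[[\e]]$. By (\ref{hir2}),
\[
M_U(P,P')=(D_U+p+p')K_{\tau'',\tau}\Big(\frac{A+A'}2\Big).
\]
The left hand side is fixed by $\iota$. Suppose that $\tau''=c(\e)\tau+\e^j\delta+\cdots$ with $\delta\notin\C\tau$. Applying $1-\iota$ and taking the lowest term, we get $K_{\delta,\tau}(A'/2)=K_{\tau,\delta}(A'/2)$. So $\delta/\tau$ is invariant under translation by $A'$, hence under $Y$, and in particular it is annihilated by $\p_U$. As before this forces $\delta\in\C\tau$. Therefore $\tau''$ is proportional to $\tau$, and the lemma is proved.

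\begin{lem}
The homomorphism $a$ satisfies (\ref{prym}), and $\kappa$ is the function of Lemma \ref{kappa}.
\end{lem}
\proof The properties (\ref{k1}) follow from (\ref{m1}). Let us find the divisor of $\kappa$. Dividing (\ref{m2}) by $p$ or by $E$, we see that the fibers over $P_\pm$ do not occur in it. Away from these fibers the vector $(M_U,M_V)$ is holomorphic. By (\ref{first}) it vanishes only when $P$ and $P'$ have the same image in $\B$, that is, on $\Delta$ and at finitely many other points. The zero along $\Delta$ is simple, because
\[
d_PM_U|_{P'=P}=\tau^2(\p_U\p_{dA}\ln\tau+dp)
\]
has a pole at $P_+$ and so is not identically zero. Hence the divisor of $\kappa$ is $\Delta-\Delta_\s$.

Let $\varphi$ be as in the proof of Lemma \ref{kappa}. For generic $P'$ the function $\kappa(P,P')\varphi(P,\s P')/\varphi(P,P')$ of $P$ has no zeros or poles. Its multipliers are $e^{\pi b(\gamma)}$, where $b$ is the antilinear form
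\[
b(v)=h_J\big(\alpha(P')-\s\alpha(P'),v\big)-h\big(A(P'),av\big).
\]
The logarithm of this function is a holomorphic abelian integral. So $\pi b$ is the antilinear part of an element of $H^1(\G,2\pi i\mathbb Z)$, and $b$ belongs to a discrete set. It depends continuously on $P'$ and vanishes for $P'=P_+$, so it vanishes identically. This proves (\ref{prym}). The uniqueness in Lemma \ref{kappa} completes the proof.

\begin{lem}
Equation (\ref{pure}) holds.
\end{lem}
\proof Fix $z_0\notin\Theta$ and put $G(z)=\sum_i(T_{A_i}\tau)(z)(T_{-A_i}\tau)(z_0)$. For generic $P'$ the differential
\[
\kappa(P',P)\,\tau\big(z_0+A(P')+A(P)\big)\,\tau\big(z_0-A(P)\big)\,d\Omega(P)
\]
is single-valued on $\G$. Its poles are the fixed points and the point $\s P'$. By (\ref{k2}) and (\ref{res}), its residues at the points $Q_i$ add up to $G(z_0+A(P'))$. Its residues at $P_+$, $P_-$ and $\s P'$ equal $\tau(z_0+A(P'))\tau(z_0)$ multiplied by $1$, $1$ and $-2$, respectively. For the last one we use $\kappa(P',P)=-1/\kappa(P,\s P')$. Therefore
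\begin{equation}\label{G0}
G(z_0+A(P'))=0\qquad\text{for all }P'.
\end{equation}

Next put $P'=Q_i$ in the first equation (\ref{m1}), use (\ref{k2}) and (\ref{pQ}), and form the linear combination that defines $G$. With $\xi=\tau(z+A(P))/\tau(z)$ and $f=G/\tau$, the result is
\[
\frac{G(z+A(P))}{\tau(z)}=\xi f-2(p+\p_U)^{-1}\big(\xi\,\p_Uf\big),
\]
an identity of series in $\e=1/p$. The constant term on the right is $f$. For $j\ge1$ the coefficient of $\e^j$ is $2(-1)^j\p_U^jf$ plus a combination of the lower derivatives of $f$ along $U$.

Let $\mathcal Z$ be the set of $z$ such that $G$ vanishes on the line $z+\C U$. We have shown that a point $z\notin\Theta$ belongs to $\mathcal Z$ if and only if $G(z+A(P))=0$ for all $P$. By (\ref{G0}), $z_0\in\mathcal Z$. If $z\in\mathcal Z\setminus\Theta$, then $z+Ux\in\mathcal Z\setminus\Theta$ for small $x$. Hence $G(z+Ux+A(P))=0$, which means that $z+A(P)\in\mathcal Z$.

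By iteration, $\mathcal Z$ contains all the points $z_0+A(P_1)+\dots+A(P_g)$ with $P_j$ close to $P_+$. These fill an open subset of $z_0+\wh Y$. The lemma, and with it Theorem \ref{th2}, is proved.

\medskip
\noindent{\bf Singular points.} It remains to identify $X$ when $Y=X$. We use the following facts from \cite{chev}. The Clifford algebra of $\C^{2n}$ has a unique irreducible module, of dimension $2^n$. The annihilator in $\C^{2n}$ of a non-zero vector of this module is isotropic. Every isotropic subspace of dimension $n$ annihilates exactly one line.

\begin{lem}\label{spin}
If $(P)$ holds with $Y=X$ and no non-zero translation preserves $\Theta$, then $(X,h)$ is the Prym variety of a curve $\G'$ of type $\{\G,\s,P_\pm,I_j\}$. Conversely, every such $\P(\G')\neq0$ has a theta-function with these properties. Its polarization is of type $(1,\dots,1,2,\dots,2)$, with $\sum(n_j-1)$ entries equal to $2$.
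\end{lem}
\proof Let $X_0$ be the quotient of $J(\G)$ by the pull-back of $J(\G/\s)$. Formula (\ref{prym}) defines a polarization of $X_0$, whose group $\K_0$ is the image of $\ker(1-\s)$.

A $\s$-invariant line bundle of degree zero has two lifts of the involution, which differ by a sign. Let $I$ be the set of fixed points at which a given lift acts by $-1$. Then the bundle is a pull-back from $\G/\s$ twisted by $\sum_{Q\in I}Q$, so its class in $X_0$ is $A_I=\sum_{Q\in I}A(Q)$. We can choose the sign so that $P_-\notin I$. Hence $\K_0$ is generated by the half-periods $A_1,\dots,A_{2n}$. The trivial bundle gives $A(P_-)=\sum A_i$ in $X_0$.

By (\ref{k2}) and the antisymmetry of $\kappa$, we have $e^{2\pi i\,{\rm Im}\,h(A_i,A_j)}=-1$ for $i\ne j$. The corresponding matrix over $\mathbb Z/2$ has even size and is invertible. So the $A_i$ form a basis of $\K_0$, and a line bundle of this polarization has $2^n$ independent sections. Rescale the operators $T_{A_i}$ on these sections to involutions $e_i$. They anticommute, so the space of sections is the irreducible Clifford module.

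Equation (\ref{pure}) now reads $\sum e_i\tau\otimes e_i\tau=0$. Let $W\subset\C^{2n}$ be the kernel of the map $c\mapsto\sum c_ie_i\tau$. The equation says that this map vanishes on the image $W^\perp$ of its transpose. Since $W$ is isotropic, (\ref{pure}) is equivalent to $\dim W=n$.

A translation of $X_0$ that preserves the divisor of $\tau$ lies in $\K_0$. For $I\subset\{Q_1,\dots,Q_{2n}\}$, the translation by $A_I$ preserves the divisor exactly when $\tau$ is an eigenvector of $\prod_{Q_i\in I}e_i$. This happens exactly when $W$ is invariant under the change of sign of the coordinates in $I$, or equivalently under the projection onto $\C^I$. Such sets $I$ form a Boolean algebra. Let $I_1,\dots,I_m$ be its atoms. Then $W=\bigoplus(W\cap\C^{I_j})$, so each $I_j$ has even cardinality $2n_j$. The stabilizer of the divisor is the group $\mathcal S$ of order $2^m$ generated by the $A_{I_j}$.

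Let $\G'$ be the curve defined by a partition into even subsets $I_j$. A line bundle on $\G'$ is a line bundle on $\G$ with identifications of its fibers over each $I_j$. The involution acts trivially on the kernel of ${\rm Pic}^0(\G')\to J(\G)$. So $1-\s$ induces a surjection $J(\G)\to\P(\G')$, which satisfies (\ref{prym}). Its kernel consists of the invariant bundles for which a lift of $\s$ has constant sign on each $I_j$. Thus $\P(\G')=X_0/\mathcal S$.

If $(P)$ holds with $Y=X$, then $a$ induces an isogeny $X_0\to X$. Its kernel is the stabilizer of the pulled-back divisor, because $\Theta$ has trivial stabilizer. Hence $X=\P(\G')$.

Conversely, let a partition be given. Maximal isotropic subspaces of $\C^{2k}$ form a variety of dimension $k(k-1)/2$. So a general maximal isotropic $W_j\subset\C^{I_j}$ does not split along the coordinates. A vector $\tau$ annihilated by $\bigoplus W_j$ satisfies (\ref{pure}), and its divisor has stabilizer $\mathcal S$, which contains $A(P_-)$. It is therefore a theta-function on $X_0/\mathcal S$ of the required kind. Its line bundle has $2^{n-m}$ independent sections, and the group $\K$ is a subquotient of $\K_0$. This gives the type, and the lemma is proved.

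Corollary \ref{cor} follows, since its hypotheses exclude $(L)$ and $Y\supset Y_U+Y_V$. If $X$ is simple, then $Y_U=Y_V=X$. We thus obtain the ``if'' part of Theorem \ref{th1}, and also the equivalence of $(A)$, $(B)$ and $(C)$.

For the ``only if'' part, take $\tau$ from Lemma \ref{spin}. By Theorem \ref{direct} it satisfies $(A)$, with $U\neq0$ and $V\ne0$. Since $X$ is simple, no component of $\Theta$ is invariant under $\p_U$ or $\p_V$. Let a component have multiplicity $r$. The curve $A(\G)$ generates $X$, so for generic $P$ the function $\psi$ has a pole of order exactly $r$ along this component. The leading term of (\ref{sh}) then gives $r(r+1)=2r$, that is, $r=1$. Hence $\tau$ is primitive, and Theorem \ref{th1} is proved.

\section{Appendix}

Let $Y_1$ and $Y_2$ be polarized with types $(1,\dots,1,2)$. The quotient $X$ of $Y_1\times Y_2$ by the graph of an isomorphism between their groups $\K\cong(\mathbb Z/2)^2$ is principally polarized. Varieties of this kind were used by Beauville and Debarre \cite{bd} in their counterexamples for quadrisecants and for the BKP equation; a similar construction appears in \cite{ks}. The theta-function of $X$ has the form
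\[
\tau=f_0(z_1)g_0(z_2)+f_1(z_1)g_1(z_2),
\]
where $f_0,f_1$ is a basis of sections on $Y_1$. If $Y_1$ and $Y_2$ are simple and not isogenous, they are the only proper non-zero abelian subvarieties of $X$. Their polarizations are not principal, so $X$ is indecomposable.

The $g$-dimensional Prym varieties of \cite{kr} depend on at most $3g-1$ parameters, since the quotient is a nodal curve of arithmetic genus $g$ with two marked points.

\medskip
\noindent{\bf Example 1.} Let $Y_1$ be an elliptic curve, and let $U$ and $V$ be tangent to $Y_1$ and $Y_2$, respectively. For $w$ tangent to $Y_1$,
\[
D_VK(w)=\big(K_{f_0,f_1}(w)-K_{f_1,f_0}(w)\big)\,D_VK_{g_0,g_1}(0).
\]
As a function of $w$, the first factor is a section of a fixed line bundle of degree $4$, and it vanishes at the four half-periods. So it has the form $s(w)s_1(z_1)$. Hence (\ref{hir}) holds for generic $A$ tangent to $Y_1$, with $E=C=0$ and $p=-(\p_U\ln s)(A/2)$. Here $\ell_1\equiv0$, so we are in case $(L)$.

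These varieties depend on $1+g(g-1)/2$ parameters, which is more than $3g-1$ for $g\ge7$. Thus for every $g\ge7$ there are indecomposable principally polarized varieties that satisfy $(A)$, $(B)$ and $(C)$ but are not Prym varieties in the sense of \cite{kr}.

\medskip
\noindent{\bf Example 2.} Let $Y_1=\P(\G')$, where $n=2$ and the four points $Q_i$ are glued together. The sections on $Y_1$ form an eigenspace of $e_1e_2e_3e_4$, of dimension $2$. The isotropic planes of one family in $\C^4$ form a projective line, and they annihilate distinct lines of this eigenspace. So every section satisfies (\ref{pure}). Therefore $(P)$ holds on $X$, with $Y=Y_1$, for an arbitrary $Y_2$. If $\G$ has genus $2$, these varieties depend on $3+(g-1)(g-2)/2$ parameters, which is more than $3g-1$ for $g\ge8$.

\medskip
\noindent{\bf Example 3.} Let $X$ be an elliptic curve, let $U=V$, and let $\tau$ have three simple zeros $x_1,x_2,x_3$. Equation (\ref{C}) becomes the system $\sum_{j\ne i}\wp'(x_i-x_j)=0$ of \cite{amm}. It holds when $x_1-x_2$, $x_2-x_3$ and $x_3-x_1$ are the three roots of $\wp'(x)=c$. For generic $c$ the function $\tau$ is primitive. Case $(L)$ is excluded because $X$ is simple, and case $(P)$ is excluded by Lemma \ref{spin}. So Theorems \ref{th1} and \ref{th2} do not extend to arbitrary polarizations.

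\end{document}
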